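\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\piu}{\pi_{\mathrm u}}

\title{The uniform Tur\'an density of the tetrahedron, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, with no computer assistance, that $K_4^{(3)}$ has uniform Tur\'an density $1/2$. The two earlier proofs, one by Kielak, Kr\'al', Lamaison, Liu, Shu, and Wu and one by Buci\'c, both depend on machine verification. Like them, we start from Lamaison's palette theorem, but we then deduce the result from an elementary Mantel-type inequality for digraphs.
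\end{abstract}

\section{The combinatorial statement}

How dense can a large hypergraph be if it avoids a fixed hypergraph $F$? The limiting answer is called the \emph{Tur\'an density} of $F$. Mantel~\cite{Man} and Tur\'an~\cite{Tur} found it for complete graphs, but it is still unknown for the \emph{tetrahedron} $K_4^{(3)}$, which consists of all four triples on four vertices. The survey~\cite{Kee} describes the history of this problem.

The densest known tetrahedron-free hypergraphs have large independent sets. Erd\H os and S\'os~\cite{ES} asked what happens when every large set of vertices is required to be dense. Call an $n$-vertex $3$-uniform hypergraph \emph{uniformly $(d,\eta)$-dense} if each vertex set $U$ spans at least $d\binom{|U|}{3}-\eta n^3$ edges. The \emph{uniform Tur\'an density} $\piu(F)$ is the supremum of all $d\in[0,1]$ such that arbitrarily large $F$-free hypergraphs with this property exist for every $\eta>0$. See~\cite{Rei} for an introduction.

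For the tetrahedron with one edge deleted, the value is $1/4$, by work of Glebov, Kr\'al', and Volec~\cite{GKV} and of Reiher, R\"odl, and Schacht~\cite{RRS18}. For the tetrahedron itself, R\"odl~\cite{Rod} proved the lower bound $1/2$, and Reiher, R\"odl, and Schacht~\cite{RRS16} matched it under a stronger uniformity assumption. The problem was solved in September 2026 by Kielak, Kr\'al', Lamaison, Liu, Shu, and Wu~\cite{KKLLSW} and by Buci\'c~\cite{Buc}.

\begin{thm}[\cite{KKLLSW,Buc}]\label{thm:main}
The tetrahedron satisfies $\piu(K_4^{(3)})=\frac12$.
\end{thm}

The proof in~\cite{KKLLSW} excludes several configurations by computer and combines this with a flag algebra inequality and the Tur\'an density of the Fano plane. The proof in~\cite{Buc} rests on a sum-of-squares identity with $2\,752$ coefficients and seven positive definite matrices of order up to $360$. Buci\'c asks there for a simple proof that needs no computer.

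We give such a proof. It shares with both earlier ones the general reduction recalled in the next section. Beyond that reduction, we use only elementary calculus and von Neumann's minimax theorem for finite matrices~\cite{vN}.

\section{The palette reduction}

Lamaison~\cite{Lam} showed that uniform Tur\'an densities are determined by colourings of pairs.

\begin{defn*}
A \emph{palette} on a finite nonempty set $C$ of colours is a subset $P\subseteq C^3$, and its \emph{density} is $|P|/|C|^3$. A $3$-uniform hypergraph $F$ is \emph{$P$-colourable} if there are a linear order on $V(F)$ and a map $\chi:\binom{V(F)}2\to C$ such that $(\chi(uv),\chi(uw),\chi(vw))\in P$ for every edge $uvw$ with $u<v<w$.
\end{defn*}

\begin{thm}[{Lamaison~\cite[Theorem~1.1]{Lam}}]\label{thm:lamaison}
For every $3$-uniform hypergraph $F$, the number $\piu(F)$ is the supremum of the densities of the palettes $P$ for which $F$ is not $P$-colourable.
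\end{thm}

We call $P$ \emph{tetrahedron-free} if $K_4^{(3)}$ is not $P$-colourable. This means that no colours $a,b,c,e,f,g$, distinct or not, satisfy
\begin{equation}\label{eq:tetra}
(a,b,e),\ (a,c,f),\ (b,c,g),\ (e,f,g)\in P.
\end{equation}
R\"odl's palette $\{(x,y,z)\in\{0,1\}^3:x\ne y\}$ has density $1/2$. It is tetrahedron-free, since \eqref{eq:tetra} would make $a,b,c$ pairwise distinct. By Theorem~\ref{thm:lamaison}, it therefore remains to prove the following bound.

\begin{thm}\label{thm:palette}
A tetrahedron-free palette has density at most $1/2$.
\end{thm}

\section{Proof of the palette bound}

\subsection{Passing to digraphs}

A \emph{digraph} on a finite set $V$ is a subset of $V^2$, so loops are allowed. Two digraphs $X$ and $Y$ on $V$ are \emph{compatible} if no vertices $b,c,e,f$, distinct or not, satisfy
\[
(b,e),(c,f)\in X\qquad\text{and}\qquad(b,c),(e,f)\in Y.
\]
Reversing all arcs of $Y$ preserves compatibility. Given a probability distribution $\mu$ on $V$, the \emph{density} of $X$ is $\sum_{(x,y)\in X}\mu(x)\mu(y)$, and the \emph{degree} of $v$ in $Y$ is
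\[
\deg_Y(v)=\mu\{x:(v,x)\in Y\}+\mu\{x:(x,v)\in Y\}.
\]
For a function $F$ on $V$ we write $\mu(F)=\sum_x\mu(x)F(x)$.

\begin{prop}\label{prop:digraph}
Let $X$ have density $\lambda>1/2$, and let $Y$ be a random digraph that is always compatible with $X$. Then some vertex $v$ satisfies $\EE\deg_Y(v)\le\frac32-\lambda$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:palette} from Proposition~\ref{prop:digraph}]
Suppose that $P\subseteq C^3$ is tetrahedron-free and has density greater than $1/2$. We begin with a standard step, also used in~\cite{KKLLSW}. Choose a probability distribution $\mu$ on $C$ maximizing
\[
d=\sum_{(x,y,z)\in P}\mu(x)\mu(y)\mu(z),
\]
and discard the colours of weight zero. Then $d>1/2$. Let $d_i(v)$ be the probability that a triple lies in $P$ when its $i$th entry is $v$ and the other two are drawn independently from $\mu$. The partial derivative of $d$ in $\mu(v)$ is $d_1(v)+d_2(v)+d_3(v)$. By maximality it does not depend on $v$, so it equals its mean $3d$.

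Let $\lambda\ge d$ be the largest of all the numbers $d_1(v)$ and $d_3(v)$. Reversing every triple of $P$ exchanges $d_1$ and $d_3$. It also preserves tetrahedron-freeness, as one sees by exchanging $a$ with $g$ and $b$ with $f$ in~\eqref{eq:tetra}. So we may assume that $\lambda=d_1(a)$ for some colour $a$. Draw $g$ from $\mu$ and put
\[
X=\{(y,z):(a,y,z)\in P\},\qquad Y=\{(x,y):(x,y,g)\in P\}.
\]
These digraphs are compatible, and $X$ has density $\lambda$. But every colour $v$ has
\[
\EE\deg_Y(v)=d_1(v)+d_2(v)=3d-d_3(v)>\tfrac32-\lambda,
\]
contrary to Proposition~\ref{prop:digraph}.
\end{proof}

The rest of this section proves the proposition. We look for the vertex $v$ in a triangle of $X$. Large $Y$-degrees on a triangle force a large independent set in $X$. After adjusting the weights, we show that either a triangle of high $X$-degree contains a suitable vertex, or a well-chosen random triangle does. The general plan of finding a small set of colours whose average degree is too low also underlies the computer search in~\cite{KKLLSW}.

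\subsection{Triangles and patterns}

Put $w(x,y)=\one_X(x,y)+\one_X(y,x)$, and call $x$ and $y$ \emph{adjacent} if $w(x,y)\ge1$. We allow $x=y$ here. Write
\[
N(x)=\{y:w(x,y)\ge1\},\qquad D(x)=\{y:w(x,y)=2\},
\]
and let $N(S)$ and $D(S)$ be the unions of these sets over $x\in S$. A set $S$ is \emph{independent} if $S\cap N(S)=\emptyset$. The \emph{missing degree} of $x$ is
\[
m(x)=\sum_y\mu(y)\bigl(2-w(x,y)\bigr)=2-\mu(N(x))-\mu(D(x)).
\]
If $w(u,v)+w(x,y)\ge3$, then $X$ contains both $(u,v)$ and $(x,y)$, or both $(v,u)$ and $(y,x)$. Compatibility therefore gives
\begin{equation}\label{eq:rule}
(u,x),(v,y)\in Y\quad\Longrightarrow\quad w(u,v)+w(x,y)\le2.
\end{equation}

A \emph{triangle} is a triple $(v_1,v_2,v_3)$ of vertices, not necessarily distinct, with
\[
w(v_1,v_2)+w(v_2,v_3)+w(v_3,v_1)\ge5.
\]
We need a multigraph form of Mantel's theorem (compare~\cite{BT}), which we prove by the method of Motzkin and Straus~\cite{MS}.

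\begin{lem}\label{lem:mantel}
If $S$ contains no triangle, then $\sum_{x,y\in S}\mu(x)\mu(y)\bigl(2-w(x,y)\bigr)\ge\mu(S)^2$. In particular, $V$ contains a triangle whenever $\lambda>1/2$.
\end{lem}

\begin{proof}
It suffices to show that $\sum_{x,y}\nu(x)\nu(y)w(x,y)\le1$ for every probability distribution $\nu$ on $S$. Take a maximizing $\nu$ with smallest support. There are no loops in $S$, since a loop gives a triangle. Moving weight between two nonadjacent vertices thus changes the sum linearly, so any two distinct vertices of the support are adjacent. If the sum exceeds $1$, two of them, say $u$ and $v$, have $w(u,v)=2$. A third vertex in the support would complete a triangle. Hence the sum is $4\nu(u)\nu(v)\le1$, a contradiction.
\end{proof}

For a triangle $T=(v_1,v_2,v_3)$ define
\[
F_T^+(x)=|\{i:(v_i,x)\in Y\}|,\qquad F_T^-(x)=|\{i:(x,v_i)\in Y\}|,
\]
so that $\mu(F_T^+)+\mu(F_T^-)=\sum_i\deg_Y(v_i)$. A \emph{pattern} is a pair of sets $A\subseteq B$ with $B$ independent. Its \emph{value} is
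\[
\Phi(A,B)=1+\mu(A)+\mu(B)-\mu\bigl(N(A)\cup D(B)\bigr).
\]

\begin{lem}\label{lem:pattern}
Let $T$ be a triangle, and let $F$ be $F_T^+$ or $F_T^-$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $x$ and $y$ are adjacent, then $F(x)+F(y)\le3$.
\item The sets $A=\{F=3\}$ and $B=\{F\ge2\}$ form a pattern, called the pattern of $F$, and $\mu(F)\le\Phi(A,B)$.
\item For every pattern $(A,B)$ and every $x\in B$,
\[
m(x)\ge\tfrac23\Phi(A,B)\qquad\text{and}\qquad m(x)\ge1+\mu(B)-\mu(D(x)).
\]
If $x\in A$, then also $\Phi(A,B)\le3\bigl(1-\mu(N(x))\bigr)$.
\end{enumerate}
\end{lem}

\begin{proof}
By reversing $Y$, we may assume $F=F_T^+$. Order $T$ so that $(v_i,v_{i+1})\in X$ for all $i$ modulo~$3$. If $(x,y)\in X$, then $Y$ contains at most one of $(v_i,x)$ and $(v_{i+1},y)$. Summing over $i$ gives~(i).

By (i), the set $B$ is independent and $F$ vanishes on $N(A)$. If $x\in B$ and $F(y)\ge1$, there are $i\ne j$ with $(v_i,x),(v_j,y)\in Y$, and \eqref{eq:rule} gives $y\notin D(x)$. Thus
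\[
F\le1+\one_A+\one_B-\one_{N(A)\cup D(B)},
\]
which proves (ii).

For any pattern and any $x\in B$, the function on the right vanishes on $D(x)$, is at most $1$ on $N(x)$, and is at most $3$ everywhere. So it is at most $\frac32(2-w(x,\cdot))$. If $x\in A$, it vanishes on all of $N(x)$. This proves the first and last bounds in (iii). The remaining one holds because $N(x)$ is disjoint from $B$.
\end{proof}

\subsection{Adjusting the weights}

Suppose from now on that Proposition~\ref{prop:digraph} fails. As in the inductive proof of Mantel's theorem, we first remove adjacent pairs with small degree sum.

\begin{claim}\label{cl:clean}
After changing $\mu$ and restricting $X$ and $Y$ to its support, we may assume that $X$ has density $\lambda>1/2$ and that the following hold with $\kappa=\frac32-\lambda$.
\begin{enumerate}[label=\textup{(C\arabic*)},leftmargin=*]
\item\label{C1} Every triangle $T$ satisfies $\EE\bigl[\mu(F_T^+)+\mu(F_T^-)\bigr]>3\kappa$.
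\item\label{C2} If $x$ and $y$ are adjacent, then $m(x)+m(y)\le2\kappa$.
\item\label{C3} Every vertex $x$ has $N(x)\ne\emptyset$.
\end{enumerate}
\end{claim}

\begin{proof}
The distribution of $Y$ stays fixed throughout. For each triangle $T$ put
\[
t_T=\tfrac13\EE(F_T^++F_T^-)-1.
\]
Then $t_T\le1$, and Lemma~\ref{lem:pattern}(i) gives $t_T(x)+t_T(y)\le0$ for adjacent $x,y$. For nonnegative weights $\nu$ of total mass $n>0$, define
\[
\phi(\nu)=\frac1n\sum_{(x,y)\in X}\nu(x)\nu(y)-\frac n2,\qquad
\psi(\nu)=\min_T\sum_x\nu(x)t_T(x).
\]
The original weights have $\phi=\lambda-\frac12>0$ and, since the proposition fails, $\psi>\frac12-\lambda$. So for some $\eta>0$ they satisfy
\begin{equation}\label{eq:feasible}
\phi\ge\eta\qquad\text{and}\qquad\phi+\psi\ge\eta.
\end{equation}
Choose weights of least total mass satisfying~\eqref{eq:feasible}. They exist by compactness, because $\phi\le n/2$ forces $n\ge2\eta$. Both $\phi$ and $\psi$ are homogeneous of degree one, so after rescaling $\eta$ we may assume that the mass is $1$. Take these weights as the new $\mu$, and recompute $\lambda$, $\kappa$ and $m$. Then \eqref{eq:feasible} gives $\lambda>1/2$ and~\ref{C1}.

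At $\mu$, the partial derivative of $\phi$ in the weight of $x$ is $2-m(x)-\lambda-\frac12=\kappa-m(x)$. Suppose that \ref{C2} fails for some $x,y$ in the support. Subtracting a small multiple of $\one_{\{x\}}+\one_{\{y\}}$ from $\mu$ then increases $\phi$ and does not decrease $\psi$, contradicting minimality. If $x$ lies in the support and has no neighbour there, lowering its weight increases $\phi$ at rate $2-\kappa>1$ and decreases $\psi$ at rate at most $1$. This again contradicts minimality.
\end{proof}

We will show that \ref{C1}--\ref{C3} cannot all hold. Note that $\frac12\le\kappa<1$ and $\mu(m)=2-2\lambda=2\kappa-1$.

\subsection{Triangles of high degree}

Let $L=\{x:m(x)>\kappa\}$ be the set of vertices of low degree, and put $\ell=\mu(L)$. This set is independent by~\ref{C2}. By Lemma~\ref{lem:pattern}(iii),
\begin{equation}\label{eq:low}
\Phi(A,B)>\tfrac32\kappa\quad\Longrightarrow\quad B\subseteq L.
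\end{equation}
We use a version of the missing degree in which $L$ counts twice:
\[
\gamma(y)=\sum_x\mu(x)\bigl(1+\one_L(x)\bigr)\bigl(2-w(x,y)\bigr).
\]

\begin{claim}\label{cl:high}
No triangle has $\gamma\le\min\{\kappa,2\kappa-\frac23\}$ at all three of its vertices.
\end{claim}

\begin{proof}
Suppose that $T=(v_1,v_2,v_3)$ does. By~\ref{C1}, we can fix an outcome $Y$ with $\mu(F_T^+)+\mu(F_T^-)>3\kappa$. Reversing $Y$ if necessary, assume $\mu(F_T^+)>\frac32\kappa$. Let $(A,B)$ be the pattern of $F_T^+$. Then $B\subseteq L$ by~\eqref{eq:low}, so $F_T^+\le\frac32(1+\one_L)$.

If $F_T^+$ vanished on some $D(v_i)$, we would get $\mu(F_T^+)\le\frac32\gamma(v_i)\le\frac32\kappa$. Hence for each $i$ there are $j$ and $x\in D(v_i)$ with $(v_j,x)\in Y$. By~\eqref{eq:rule}, every $y$ with $(y,v_i)\in Y$ then lies outside $N(v_j)$. Choose the vertex $v$ of $T$ for which $R=V\setminus N(v)$ has the largest weight. We have shown that $\mu(F_T^-)\le3\mu(R)$.

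If $v$ is adjacent to some $x\in B$, then Lemma~\ref{lem:pattern}, the bound $2\mu(R)\le m(v)$ and~\ref{C2} give
\[
\mu(F_T^+)+\mu(F_T^-)\le\tfrac32m(x)+\tfrac32m(v)\le3\kappa.
\]
Otherwise $B\subseteq L\cap R$, and
\[
\mu(F_T^+)+\mu(F_T^-)\le1+2\mu(L\cap R)+3\mu(R)\le1+\tfrac32\gamma(v)\le3\kappa.
\]
Both cases contradict the choice of $Y$.
\end{proof}

Combined with Mantel's theorem, this has three consequences.

\begin{claim}\label{cl:structure}
Let $U=\{y\notin L:\gamma(y)\ge\frac43\}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\kappa\ge\frac34$ and $3\ell+\mu(U)\le3\kappa-1$.
\item No vertex $x$ satisfies both $m(x)\ge\frac32\kappa$ and $\mu(D(x))<2-2\kappa$.
\item Every pattern has value at most $3\kappa-1$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) Put $\theta=\min\{\frac23,2\kappa-\frac23\}$, so that $0<\theta\le\kappa$. The set $G=\{y\notin L:\gamma(y)\le\theta\}$ contains no triangle by Claim~\ref{cl:high}. Lemma~\ref{lem:mantel} gives
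\[
\sum_{y\in G}\mu(y)\gamma(y)\ge\mu(G)^2\ge\theta\mu(G)-\tfrac14\theta^2.
\]
Since $L$ is independent, it follows that
\begin{equation}\label{eq:count}
2\kappa-1=\mu(m)=2\ell^2+\sum_{y\notin L}\mu(y)\gamma(y)\ge2\ell^2+\theta(1-\ell)-\tfrac14\theta^2+\tfrac23\mu(U).
\end{equation}
The right side is at least $\theta-\frac38\theta^2\ge\theta-\frac16$. Thus $\theta\le2\kappa-\frac56$, which forces $\theta=\frac23$ and $\kappa\ge\frac34$. The right side of~\eqref{eq:count} now equals $2(\ell-\frac23)^2+\frac23(3\ell+\mu(U))-\frac13$, and the second assertion follows.

(b) Suppose that $x$ satisfies both inequalities. By~\ref{C2}, every $y\in N(x)$ has
\[
m(y)\le2\kappa-m(x)=\mu(N(x))+\mu(D(x))-(2-2\kappa)<\mu(N(x)).
\]
The set $N(x)$ is nonempty by~\ref{C3}, so it contains a triangle by Lemma~\ref{lem:mantel}. Every $y\in N(x)$ also has $\gamma(y)\le2m(y)\le4\kappa-2m(x)\le\kappa$. Since $\kappa\le2\kappa-\frac23$ by (a), this contradicts Claim~\ref{cl:high}.

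(c) Suppose that $\Phi(A,B)>3\kappa-1$. By (a), this value exceeds both $1$ and $\frac32\kappa$, so $\emptyset\ne B\subseteq L$. Write $K=N(A)\cup D(B)$ and $s=\mu(A)+\mu(B)$.

If $s\ge\frac23$, every $y\notin L\cup K$ has $\gamma(y)\ge2s\ge\frac43$ and hence lies in $U$. Therefore
\[
\Phi(A,B)=s+1-\mu(K)\le2\ell+\ell+\mu(U),
\]
contrary to (a).

If $s<\frac23$, then $\mu(K)<\frac83-3\kappa<2-2\kappa$. When $A\ne\emptyset$, take $x\in A$. It has $m(x)\ge2-2\mu(K)>6\kappa-\frac{10}3\ge\frac32\kappa$, because $\kappa\ge\frac34$. When $A=\emptyset$, take $x\in B$. By Lemma~\ref{lem:pattern}(iii), it has $m(x)\ge1+\mu(B)-\mu(K)=\Phi(A,B)>\frac32\kappa$. In both cases $D(x)\subseteq K$, so $x$ contradicts~(b).
\end{proof}

\subsection{A random triangle}

The main remaining point is that a triangle can be chosen at random so that no vertex with $D(y)\ne\emptyset$ appears too often in its patterns.

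\begin{claim}\label{cl:random}
There is a random pattern $(A,B)$ with $\EE\,\Phi(A,B)>\frac32\kappa$ such that
\begin{equation}\label{eq:spread}
\PP(y\in A)+\PP(y\in B)\le1\qquad\text{whenever }D(y)\ne\emptyset.
\end{equation}
\end{claim}

\begin{proof}
The set $W=\{x:D(x)\ne\emptyset\}$ is nonempty, since $\lambda>1/2$. For $x\in W$ choose $x'\in D(x)$. By~\ref{C2} we have $m(x)+m(x')<2$, so some $x''$ satisfies $w(x,x'')+w(x',x'')\ge3$. Thus $T(x)=(x,x',x'')$ is a triangle. Put
\[
h_x^\pm=\max\{F_{T(x)}^\pm-1,\,0\},
\]
which equals $\one_A+\one_B$ for the pattern $(A,B)$ of $F_{T(x)}^\pm$. For all $x,y\in W$,
\begin{equation}\label{eq:pairing}
h_x^+(y)+h_y^-(x)\le2.
\end{equation}
Indeed, otherwise one of $F_{T(x)}^+(y)$ and $F_{T(y)}^-(x)$ equals $3$ and the other is at least $2$. If the first equals $3$, then $Y$ contains $(x',y)$ and $(x,v)$ for some $v\in\{y',y''\}$. This violates~\eqref{eq:rule}, as $w(x',x)=2$ and $w(y,v)\ge1$. The other case is symmetric.

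Define $M(x,y)=\frac12\EE[h_x^+(y)+h_x^-(y)]$ for $x,y\in W$. By~\eqref{eq:pairing}, $M(x,y)+M(y,x)\le2$. With $p$ and $r$ ranging over probability vectors on $W$, the minimax theorem gives
\[
\min_p\max_r\,p^{\mathsf T}Mr=\max_r\min_p\,p^{\mathsf T}Mr\le\max_r\,r^{\mathsf T}Mr\le1.
\]
So some $p$ satisfies $\sum_xp(x)M(x,y)\le1$ for every $y\in W$. Independently choose $x$ from $p$, a uniformly random sign, and $Y$. The pattern of $F_{T(x)}^\pm$ then satisfies~\eqref{eq:spread}. Its expected value exceeds $\frac32\kappa$ by~\ref{C1} and Lemma~\ref{lem:pattern}(ii).
\end{proof}

Next we replace the random pattern by two fixed ones. This uses the familiar uncrossing and level-set arguments for submodular functions (see~\cite{Lov}).

\begin{claim}\label{cl:two}
There are a pattern $(A',B')$ and a set $S\subseteq B'\setminus A'$ with $\Phi(A',B')+\Phi(\emptyset,S)>3\kappa$.
\end{claim}

\begin{proof}
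Let $(A,B)$ be as in Claim~\ref{cl:random}, and fix a pattern $(A^*,B^*)$ of maximum value $\Phi^*$. Then $\Phi^*>\frac32\kappa$. If some $x\in A^*$ had $D(x)=\emptyset$, the last bound in Lemma~\ref{lem:pattern}(iii) would give $m(x)\ge1+\frac13\Phi^*>\frac32\kappa$, contrary to Claim~\ref{cl:structure}(b). So \eqref{eq:spread} applies to every vertex of $A^*$.

Let $\mathcal E$ be the event that $B\cup B^*$ is independent, and put $q=\PP(\mathcal E)$. If $\mathcal E$ fails, a vertex of $B$ is adjacent to a vertex of $B^*$. Lemma~\ref{lem:pattern}(iii) and~\ref{C2} then give $\Phi(A,B)\le3\kappa-\Phi^*$. If $\mathcal E$ holds, then $(A\cup A^*,B\cup B^*)$ is a pattern, and
\[
\Phi(A,B)+\Phi^*\le\Phi(A\cap A^*,B\cap B^*)+\Phi(A\cup A^*,B\cup B^*),
\]
because $N$ and $D$ preserve unions and inclusions. By the maximality of $\Phi^*$, we get $\Phi(A,B)\le\Phi(A\cap A^*,B\cap B^*)$ in this case.

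For $0<\tau<1$ define a pattern by
\[
A_\tau=\{x\in A^*:\PP(\mathcal E,\ x\in A)>\tau\},\qquad
B_\tau=\{x\in B^*:\PP(\mathcal E,\ x\in B)>\tau\}.
\]
We have
\[
\EE\bigl[\one_{\mathcal E}\,\Phi(A\cap A^*,B\cap B^*)\bigr]\le\int_0^q\Phi(A_\tau,B_\tau)\,d\tau.
\]
To see this, note that the three positive terms of $\Phi$ contribute equally to both sides. In the subtracted term, a vertex $y$ is counted on the left with the probability of the union of the events $\mathcal E\cap\{x\in A\}$ for $x\in A^*\cap N(y)$ and $\mathcal E\cap\{x\in B\}$ for $x\in B^*\cap D(y)$. On the right it is counted only with the largest of their probabilities.

Put $f(\tau)=\Phi(A_\tau,B_\tau)$ for $\tau<q$, and $f(\tau)=3\kappa-\Phi^*$ for $\tau\ge q$. We have shown that $\int_0^1f\ge\EE\,\Phi(A,B)>\frac32\kappa$. Hence $f(\tau)+f(1-\tau)>3\kappa$ for some $0<\tau<\frac12$. Since $f\le\Phi^*$ everywhere, this forces $1-\tau<q$. By~\eqref{eq:spread}, the sets $A_\tau$ and $B_{1-\tau}$ are disjoint. In particular their common subset $A_{1-\tau}$ is empty. Take $(A',B')=(A_\tau,B_\tau)$ and $S=B_{1-\tau}$.
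\end{proof}

We can now finish. Take $A',B',S$ from Claim~\ref{cl:two} and put $K=N(A')\cup D(B')$. If $N(S)\subseteq K$, then
\[
\Phi(A'\cup S,B')=\Phi(A',B')+\mu(S)\ge\Phi(A',B')+\Phi(\emptyset,S)-1>3\kappa-1,
\]
contrary to Claim~\ref{cl:structure}(c). So some $x\in S$ has a neighbour $y\notin K$. Write $\delta=\mu(D(x))$. Since $D(x)$ lies in both $K$ and $D(S)$,
\[
3\kappa<\Phi(A',B')+\Phi(\emptyset,S)\le2+2\mu(B')-2\delta.
\]
Lemma~\ref{lem:pattern}(iii) gives $m(x)\ge1+\mu(B')-\delta>\frac32\kappa$. Also $m(y)\ge\mu(B')$, because $y\notin D(B')$. By~\ref{C2},
\[
2\kappa\ge m(x)+m(y)\ge1+2\mu(B')-\delta>3\kappa-1+\delta.
\]
Thus $\delta<1-\kappa$, and $x$ contradicts Claim~\ref{cl:structure}(b). This completes the proof of Proposition~\ref{prop:digraph}, and with it the proofs of Theorems~\ref{thm:palette} and~\ref{thm:main}.\qed

\section{Concluding remarks}

Almost all of the work above is caused by colours whose three degrees $d_1,d_2,d_3$ differ. If all three exceed $1/2$ for every colour, which is the palette analogue of the setting of~\cite{RRS16}, the idea behind~\eqref{eq:pairing} suffices on its own. For random colours $a$ and $g$, let
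\[
\alpha(x,y)=\PP\bigl((a,x,y)\in P\bigr)+\PP\bigl((a,y,x)\in P\bigr),\qquad
\beta(x,y)=\PP\bigl((x,y,g)\in P\bigr)+\PP\bigl((y,x,g)\in P\bigr).
\]
Every row of these symmetric matrices has mean greater than $1$. For each $x$ choose $x'$ with $\alpha(x,x')>1$. By averaging, some $x,y$ satisfy $\beta(x',y)+\beta(x,y')>2$. Put $(b,c,e,f)=(x',y,x,y')$. The pigeonhole principle now supplies $a$ and $g$ satisfying~\eqref{eq:tetra}, after possibly exchanging $(b,c)$ with $(e,f)$, and $(b,e)$ with $(c,f)$.

We have not tried to optimize Proposition~\ref{prop:digraph}. Its bound cannot be lowered below $2-2\lambda$, so it is sharp as $\lambda\to1/2$. To see this, take a set $I$ of weight $\lambda$, let $X=I\times V$, and let $Y$ consist of all arcs between $I$ and its complement. For $\lambda=1/2$, these are the digraphs that arise from R\"odl's palette.

Compatibility says that $Y$ is an independent set in the tensor square of $X$. Comparing independent sets with their neighbourhoods, as $\Phi$ does, is an established theme in the study of tensor powers of graphs~\cite{AL,Tot}, although we use no result from that theory.

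Finally, Lin and Zhou~\cite{LZ} recently proved that $\piu(K_t^{(3)})=1-\frac1{t-2}$ for all sufficiently large $t$. The case $t=5$ is open, and it would be interesting to know whether an analogue of Proposition~\ref{prop:digraph} can settle it.

\medskip
\noindent\textbf{Declaration of use of AI.} The argument and the text were produced by an AI system. No step relies on a machine computation.

\end{document}
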